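\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\let\emptyset\varnothing
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Arb}{\mathrm{Arb}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title{Non-Standard Choice on Both Sides of a Matching Market: A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the choice behavior that guarantees stable matchings when agents on both sides may choose in non-standard ways and sign several contracts. Consider any domain that contains the classical choice rules and in which subsets of acceptable sets are acceptable. Pairwise stable matchings always exist if and only if one side can make offers without ever withdrawing one, and the other side can receive offers without ever recalling a rejected one. There are thus exactly two maximal domains. Under unit demand, both conditions reduce to those of Caspari and Khanna. For group stability in many-to-one markets, the dichotomy holds with no restriction on acceptable sets.
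\end{abstract}

\section{Introduction}

\citet{CK} ask how far individuals can depart from preference maximization before stable matchings cease to exist. In their model each individual wants one seat and each institution follows a priority order, and the answer is a pair of conditions called weak acyclicity and acceptable-consistency. This paper asks the same question without the restrictions on demand and on institutions. Three situations motivate doing so.

\medskip
\noindent\textbf{(i) Hiring Committees.} A committee that fills several posts may discard a junior candidate whenever a senior one in the same field applies, and may be deadlocked between two fields. No ranking of sets of candidates describes its choices.

\noindent\textbf{(ii) Teams.} An employer may favor applicants who already work together. Its choices then display complementarities.

\noindent\textbf{(iii) Several Positions at Once.} Physicians and consultants often hold more than one appointment. Their indecisiveness or sensitivity to context then concerns sets of contracts.

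\medskip
In such markets, whether a behavior is harmless depends on who else is present. We give two committees, each of which can join any classical market without destroying stability, that together leave a market with four applicants with no stable matching. So no condition imposed on one agent at a time can be both necessary and sufficient. Our main result shows that an exact characterization exists nonetheless, because harmless behavior comes in only two kinds.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:stable} states the characterization and relates it to earlier conditions. Section~\ref{sec:group} treats group stability. Section~\ref{sec:tight} shows that neither hypothesis of the characterization can be removed, and Section~\ref{sec:disc} discusses its scope. Proofs are in the Appendix.

\subsection{Model and Contributions}

We study many-to-many markets with contracts in which every agent has a choice function. We assume neither substitutability nor irrelevance of rejected contracts. Given a menu, an agent may be content with several of its subsets, in the sense that she would neither drop a contract nor take up another one. She \emph{can receive} if she can stay content as her menu grows without recalling a contract she has rejected. She \emph{can propose} if she can stay content as her menu shrinks without dropping a contract that is still available.

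Theorem~\ref{thm:main} concerns domains that contain a few classical rules and whose choice functions are \emph{hereditary}, meaning that subsets of acceptable sets are acceptable. All unit-demand and all substitutable choice functions are hereditary. Such a domain guarantees stable matchings if and only if everyone on one side can propose and everyone on the other side can receive. Sufficiency is a deferred acceptance argument. The contribution is necessity: whenever existence is guaranteed, for whatever reason, deferred acceptance works from one of the two sides.

Theorem~\ref{thm:group} proves the corresponding dichotomy for group stability in many-to-one markets, without heredity. Propositions~\ref{prop:heredity} and~\ref{prop:rich} show that Theorem~\ref{thm:main} becomes false if heredity is dropped, or if priority rules are the only classical rules required.

\subsection{Related Literature}

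Two lines of work are closest to this paper.
\begin{enumerate}
\item Choice without rationalizability. \citet{AS} observe that substitutability alone does not guarantee stability when choice functions are primitives. \citet{BBK} prove existence in many-to-many markets under substitutability and a persistence axiom. They also show that the two conditions of \citet{CK} remain necessary and sufficient for unit-demand workers when firms satisfy those axioms. They report a logically independent sufficient condition, due to Bando, Hirai and Imamura, that also retains substitutability.

\item Maximal domains. \citet{HK} and \citet{HKo} study the necessity of substitutability conditions in the model of \citet{HM} and its many-to-many extension. \citet{HKW} restrict attention to choices observed along offer processes. For pairwise stability, \citet{GJMNO} prove existence under pseudo-substitutable preferences and state that this domain is maximal.
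\end{enumerate}
The choice functions in the domains of \citet{CK}, \citet{BBK} and \citet{GJMNO} can both propose and receive (Propositions~\ref{prop:unit} and~\ref{prop:known}). Each of our two domains strictly contains all of them. Example~\ref{ex:teams} is a counterexample to the maximality statement of \citet{GJMNO}; their existence theorem is unaffected.

Several ingredients of our arguments are borrowed. Our two conditions ask for a subcorrespondence satisfying one of the two halves of substitutability for choice correspondences \citep{So,CKK}. The sufficiency proof is the usual monotone iteration \citep{GS,Sm,Fl}. The view of a matching market as a network of gates goes back to \citet{Su}. The necessity proof uses a hat-guessing strategy of \citet{BHKL}.

\section{Model}\label{sec:model}

A \textbf{choice function} on a finite set $E$ is a map $C:2^E\to2^E$ with $C(Y)\subseteq Y$ for every menu $Y$. A set $A$ is \textbf{acceptable} if $C(A)=A$. A contract $x\notin A$ is \textbf{demanded at} $A$ if $x\in C(A\cup\{x\})$.

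A \textbf{market} consists of
\begin{enumerate}[(i)]
\item finite disjoint sets $I$ of individuals and $S$ of institutions,
\item a finite set $X$ of contracts, each between one individual and one institution, and
\item for each agent $a\in I\cup S$, a choice function $C_a$ on the set $X_a$ of her contracts.
\end{enumerate}
For $Z\subseteq X$ write $Z_a=Z\cap X_a$. A \textbf{matching} is a set $\mu\subseteq X$. It is \textbf{(pairwise) stable} if every $\mu_a$ is acceptable to $a$, and no contract outside $\mu$ is demanded by both of its parties at their assignments.

A choice function has \textbf{unit demand} if $|C(Y)|\le1$ for all $Y$. It is \textbf{substitutable} if $C(Y)\cap Y'\subseteq C(Y')$ whenever $Y'\subseteq Y$. It satisfies \textbf{irrelevance of rejected contracts (IRC)} if $C(Y)\subseteq Y'\subseteq Y$ implies $C(Y')=C(Y)$. It is \textbf{path independent} if it is substitutable and satisfies IRC. It is \textbf{hereditary} if every subset of an acceptable set is acceptable. Unit demand and substitutability each imply heredity.

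We name three kinds of path independent choice functions. A \textbf{priority rule} strictly ranks the contracts and the outside option, and takes the best available contracts above the outside option up to a capacity. A \textbf{preference rule} is a priority rule with capacity one. The \textbf{splitter} is the choice function on three contracts $\{x,t,t'\}$ that takes $x$ alone when $x$ is available, and takes the whole menu otherwise. It describes an employer for whom one applicant does the work of two others.

A \textbf{domain} $\D=(\D_I,\D_S)$ is a pair of classes of choice functions, each closed under renaming contracts. A market is \textbf{in} $\D$ if its individuals' choice functions belong to $\D_I$ and its institutions' belong to $\D_S$. The domain \textbf{guarantees stability} if every market in it has a stable matching. It is \textbf{rich} if
\begin{enumerate}[(i)]
\item $\D_I$ contains the preference rules on at most three contracts, and
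\item $\D_S$ contains the priority rules on at most three contracts, and the splitter.
\end{enumerate}
In particular, a domain is rich if it contains the classical many-to-one model with substitutable preferences.

\section{Stable Matchings}\label{sec:stable}

\subsection{Stable Matchings under Two-Sided Non-Standard Choice}

The family of \textbf{$C$-maximal sets} of a menu $Y$ is
\[
M_C(Y)=\{A\subseteq Y: A\text{ is acceptable and no }x\in Y\setminus A\text{ is demanded at }A\}.
\]
This is the multi-unit counterpart of the $C$-maximal institutions of \citet{CK}. It may be empty, and it may have several members.

\begin{lem}\label{lem:basic}
If $C$ is path independent, then $M_C(Y)=\{C(Y)\}$. If $C$ is hereditary, then no member of $M_C(Y)$ properly contains another.
\end{lem}

Let $C$ be a choice function on $E$, and let $W$ be a set of pairs $(Y,A)$ with $A\in M_C(Y)$.
\begin{itemize}
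\item $W$ is a \textbf{receiving plan} if it contains $(\emptyset,\emptyset)$ and, for every $(Y,A)\in W$ and every $Y'\supseteq Y$, it contains some $(Y',A')$ with $Y\setminus A\subseteq Y'\setminus A'$.
\item $W$ is a \textbf{proposing plan} if it contains a pair with menu $E$ and, for every $(Y,A)\in W$ and every $Y'\subseteq Y$, it contains some $(Y',A')$ with $A\cap Y'\subseteq A'$.
\end{itemize}
We say that $C$ \textbf{can receive} if it has a receiving plan and \textbf{can propose} if it has a proposing plan. A plan may list several sets for one menu, so what the agent holds may depend on how the menu was reached.

\begin{lem}\label{lem:DA}
If every agent on one side of a market can propose and every agent on the other side can receive, then the market has a stable matching.
\end{lem}

Lemma~\ref{lem:DA} does not need heredity. Our main result is its converse.

\begin{thm}\label{thm:main}
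A rich domain $\D$ of hereditary choice functions guarantees stability if and only if at least one of the following holds:
\begin{enumerate}[(a)]
\item every member of $\D_I$ can propose and every member of $\D_S$ can receive;
\item every member of $\D_I$ can receive and every member of $\D_S$ can propose.
\end{enumerate}
If both fail, there is a market in $\D$ with no stable matching in which any two agents share at most one contract.
\end{thm}

The two alternatives differ even for substitutable choice functions.

\begin{ex}[Two Committees]\label{ex:committees}
There are two seniors $x_1,x_2$ and two juniors $y_1,y_2$, and $x_m$ eliminates $y_m$ for $m=1,2$. A committee chooses the candidates in its menu who are not eliminated by anyone in the menu. For committee $C^+$ the two seniors also eliminate each other. For committee $C^-$ the two juniors do. Both choice functions are substitutable.

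If $Y$ contains no senior, then $M_{C^+}(Y)=\{Y\}$. Otherwise the $C^+$-maximal sets are the sets $\{x_m\}\cup(Y\cap\{y_{3-m}\})$ with $x_m\in Y$. So $C^+$ can receive: once it holds a senior, it keeps her. It cannot propose. It would have to start from some $\{x_m,y_{3-m}\}$, and the loss of $x_m$ would force it to drop $y_{3-m}$.

A $C^-$-maximal set consists of all available seniors and exactly one available junior whose senior is absent, if there is such a junior. So $C^-$ can propose: it keeps its junior for as long as she is available. It cannot receive. From $\{y_1,y_2\}$ it must hold some $y_m$ and reject $y_{3-m}$, and the arrival of $x_m$ would force it to recall $y_{3-m}$.

By Lemma~\ref{lem:DA}, either committee can join any market of path independent agents. Now let $s^+$ use $C^+$ and let $s^-$ use $C^-$. Four individuals with preference rules find both institutions acceptable. Individuals $i_1,i_2$ are the seniors at $s^+$ and the juniors at $s^-$, and prefer $s^-$. Individuals $j_1,j_2$ are the juniors at $s^+$ and the seniors at $s^-$, and prefer $s^+$. At $s^+$, $i_m$ eliminates $j_m$. At $s^-$, $j_m$ eliminates $i_{3-m}$.

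In a stable matching $s^-$ holds at most one of $i_1,i_2$, so a senior is available to $s^+$. By symmetry we may assume that $s^+$ holds $\{i_1,j_2\}$. The individuals available to $s^-$ are then $i_1,i_2,j_1$, so $s^-$ holds $\{j_1,i_1\}$. This assigns $i_1$ twice. Hence there is no stable matching.
\end{ex}

Theorem~\ref{thm:main} says that a conflict of this kind can be built whenever (a) and (b) both fail. The difficulty is that an agent's inability to receive may come to light only after a long sequence of offers, whereas a stable matching records no history. The proof deals with this by induction, using many copies of the agent.

Let $\mathcal P$ and $\mathcal R$ be the classes of all choice functions, hereditary or not, that can propose and that can receive.

\begin{coro}\label{cor:max}
The domains $(\mathcal P,\mathcal R)$ and $(\mathcal R,\mathcal P)$ guarantee stability, and each ceases to do so if any choice function is added on either side. Their hereditary parts are the only maximal domains among the rich domains of hereditary choice functions that guarantee stability.
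\end{coro}

When both sides draw on the same class, the two alternatives of Theorem~\ref{thm:main} coincide.

\begin{coro}
Let $\mathcal C$ be a class of hereditary choice functions that contains the path independent ones. Then $(\mathcal C,\mathcal C)$ guarantees stability if and only if $\mathcal C\subseteq\mathcal P\cap\mathcal R$.
\end{coro}

\subsection{Earlier Assumptions on Choice Behavior}

For a unit-demand choice function, say that $x$ is \emph{chosen over} $y\ne x$ if $C(\{x,y\})=\{x\}$, and call $x$ acceptable if $\{x\}$ is. Following \citet{CK}, $C$ is \textbf{weakly acyclic} if this relation has no cycle among acceptable contracts. It is \textbf{acceptable-consistent} if no unacceptable contract is chosen over an acceptable one.

\begin{prop}\label{prop:unit}
For a unit-demand choice function $C$, the following are equivalent: (1) $C$ is weakly acyclic and acceptable-consistent; (2) $C$ can propose; (3) $C$ can receive; (4) $M_C(Y)$ is non-empty for every $Y$.
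\end{prop}

Theorem 1 of \citet{CK} follows. Sufficiency is Lemma~\ref{lem:DA}. For necessity, take a menu $Y$ with $M_{C_i}(Y)$ empty, and use their priority profile, in which $i$ is ranked first by the institutions in $Y$ and is unacceptable elsewhere. Moreover, their conditions remain sufficient when priority rules are replaced by all of $\mathcal R$ or by all of $\mathcal P$.

A choice function $C$ satisfies \textbf{individually rational persistence} \citep{BBK} if $A\cup\{x\}$ is acceptable whenever $A$ is acceptable and $x$ is demanded at $A$. It is \textbf{pseudo-substitutable} if there is a path independent $C'$ such that every $C'$-acceptable set $A$ is $C$-acceptable, and every contract demanded at such an $A$ under $C$ is also demanded under $C'$. This is the definition of \citet{GJMNO}, stated for choice functions.

\begin{prop}\label{prop:known}
A choice function can both propose and receive if it is path independent, if it is pseudo-substitutable, or if it is substitutable and satisfies individually rational persistence.
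\end{prop}

The committees $C^+$ and $C^-$ therefore lie outside all of these classes.

\section{Group Stability}\label{sec:group}

A matching $\mu$ is \textbf{group stable} if every $\mu_a$ is acceptable and there is no non-empty $Z\subseteq X\setminus\mu$ with $Z_a\subseteq C_a(\mu_a\cup Z_a)$ for all agents $a$. This is the choice-based notion used by \citet{HKo}. It implies pairwise stability, and the two coincide under substitutability. Define
\[
M^g_C(Y)=\{A\subseteq Y: C(A)=A\text{ and no non-empty }Z\subseteq Y\setminus A\text{ has }Z\subseteq C(A\cup Z)\}.
\]
Then $M^g_C(Y)\subseteq M_C(Y)$. Call a plan \textbf{group-proof} if all of its pairs $(Y,A)$ have $A\in M^g_C(Y)$. The next result allows institutions to have arbitrary choice functions.

\begin{thm}\label{thm:group}
Let $\D$ be a rich domain in which individuals have unit demand. Every market in $\D$ has a group stable matching if and only if both of the following hold:
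\begin{enumerate}
\item Every member of $\D_I$ is weakly acyclic and acceptable-consistent.
\item Every member of $\D_S$ has a group-proof receiving plan, or every member of $\D_S$ has a group-proof proposing plan.
\end{enumerate}
\end{thm}

Under IRC we have $M^g_C(Y)=\{C(Y)\}$, and each kind of group-proof plan exists exactly when $C$ is substitutable. The two alternatives then merge into the familiar single condition. It is the failure of IRC that separates them.

\section{Heredity and Richness}\label{sec:tight}

\subsection{Heredity}

Theorem~\ref{thm:group} suggests that heredity might also be dispensable in Theorem~\ref{thm:main}. It is not.

\begin{ex}[Teams]\label{ex:teams}
Let $E=T\cup T'$, where the teams $T$ and $T'$ are disjoint pairs of contracts. Let $G(Y)=Y$ if $|Y|\ne3$, and let $G(Y)$ be the team contained in $Y$ if $|Y|=3$. This choice function maximizes any strict preference that ranks $E$ first, followed in order by the teams, the other pairs, the singletons, the empty set, and the triples. It is not hereditary.

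We have $M_G(Y)=\{G(Y)\}$ for $Y\ne E$, and $M_G(E)=\{E,T,T'\}$. So $G$ can receive: it holds everything until a team is complete, and from then on holds that team. It cannot propose. It would have to start by holding some contract, and the loss of that contract's teammate would force it to drop the contract.
\end{ex}

By Proposition~\ref{prop:known}, $G$ is not pseudo-substitutable. Yet by Lemma~\ref{lem:DA}, a stable matching exists whenever one agent uses $G$ and all others are pseudo-substitutable. Hence the pseudo-substitutable domain is not maximal. In fact $G$ can even appear on both sides of a market.

\begin{prop}\label{prop:heredity}
Let $\mathcal C$ consist of the path independent choice functions and the copies of $G$. The rich domain $(\mathcal C,\mathcal C)$ guarantees stability, although it satisfies neither (a) nor (b).
\end{prop}

The proof uses Brouwer's theorem in place of deferred acceptance.

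\subsection{Richness}

The splitter is the only choice function required by richness that is not a priority rule. It cannot be omitted.

\begin{ex}[Context Effect]\label{ex:context}
Let $F$ be the following choice function on $E=\{x,y,z_1,z_2,z_3\}$. It takes every available $z_m$. If only one of $x,y$ is available, it takes that one. If both are available, it takes $x$ when no $z_m$ is available, $y$ when all three are, and neither otherwise.

The acceptable sets are those that do not contain both $x$ and $y$, so $F$ is hereditary. The only $F$-maximal set of $\{x,y\}$ is $\{x\}$, and the only one of $E$ is $E\setminus\{x\}$. So $F$ can neither receive nor propose.
\end{ex}

\begin{prop}\label{prop:rich}
Let $\D_I$ consist of the preference rules, and let $\D_S$ consist of the priority rules and the copies of $F$. This domain of hereditary choice functions guarantees stability, although it satisfies neither (a) nor (b).
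\end{prop}

\section{Discussion}\label{sec:disc}

\paragraph{Checking the conditions.}
Start from all pairs $(Y,A)$ with $A\in M_C(Y)$, of which there are at most $3^{|E|}$. Repeatedly delete any pair that lacks a continuation required of a receiving plan. No pair of a receiving plan is ever deleted, so $C$ can receive exactly when $(\emptyset,\emptyset)$ survives. Proposing is checked in the same way. Both tests take time polynomial in the size of the table of $C$.

\paragraph{Size of the markets.}
The necessity statements concern domains, and the markets constructed to prove them can be very large. We do not characterize existence for a fixed set of agents with multi-unit demand.

\paragraph{Open questions.}
Propositions~\ref{prop:heredity} and~\ref{prop:rich} show that further domains guarantee pairwise stability once a hypothesis of Theorem~\ref{thm:main} is dropped. We have not classified them. We also leave open which domains admit stable mechanisms that are incentive compatible.

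\section{Conclusion}

Under unit demand, the ability to make offers and the ability to receive them are the same property, namely the one identified by \citet{CK}. With several contracts they come apart. A rich domain of hereditary choice functions guarantees stability exactly when one side has the first ability and the other side has the second.

\begin{thebibliography}{99}

\bibitem[Ayg\"un and S\"onmez(2013)]{AS}
Ayg\"un, O. and T. S\"onmez (2013). Matching with contracts: Comment. \emph{American Economic Review} 103, 2050--2051.

\bibitem[Bansal et al.(2026)]{BBK}
Bansal, V., M. Bhattacharya, and O. Khare (2026). Stable matching with choice correspondences: Beyond path independence. arXiv:2603.23038.

\bibitem[Butler et al.(2008)]{BHKL}
Butler, S., M. T. Hajiaghayi, R. D. Kleinberg, and T. Leighton (2008). Hat guessing games. \emph{SIAM Journal on Discrete Mathematics} 22, 592--605.

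\bibitem[Caspari and Khanna(2025)]{CK}
Caspari, G. and M. Khanna (2025). Nonstandard choice in matching markets. \emph{International Economic Review} 66, 757--786. arXiv:2111.06815.

\bibitem[Che et al.(2019)]{CKK}
Che, Y.-K., J. Kim, and F. Kojima (2019). Weak monotone comparative statics. Early version of arXiv:1911.06442.

\bibitem[Fleiner(2003)]{Fl}
Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28, 103--126.

\bibitem[Gale and Shapley(1962)]{GS}
Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.

\bibitem[Gui\~naz\'u et al.(2026)]{GJMNO}
Gui\~naz\'u, N., N. Juarez, P. Manasero, P. Neme, and J. Oviedo (2026). Pseudo-substitutability: A maximal domain for pairwise stability in matching markets with contracts. arXiv:2604.18299.

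\bibitem[Hatfield and Kojima(2008)]{HK}
Hatfield, J. W. and F. Kojima (2008). Matching with contracts: Comment. \emph{American Economic Review} 98, 1189--1194.

\bibitem[Hatfield and Kominers(2017)]{HKo}
Hatfield, J. W. and S. D. Kominers (2017). Contract design and stability in many-to-many matching. \emph{Games and Economic Behavior} 101, 78--97.

\bibitem[Hatfield et al.(2021)]{HKW}
Hatfield, J. W., S. D. Kominers, and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic Studies} 88, 1457--1502.

\bibitem[Hatfield and Milgrom(2005)]{HM}
Hatfield, J. W. and P. R. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95, 913--935.

\bibitem[Smithson(1971)]{Sm}
Smithson, R. E. (1971). Fixed points of order preserving multifunctions. \emph{Proceedings of the American Mathematical Society} 28, 304--310.

\bibitem[Sotomayor(1999)]{So}
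Sotomayor, M. (1999). Three remarks on the many-to-many stable matching problem. \emph{Mathematical Social Sciences} 38, 55--70.

\bibitem[Subramanian(1994)]{Su}
Subramanian, A. (1994). A new approach to stable matching problems. \emph{SIAM Journal on Computing} 23, 671--700.

\end{thebibliography}

\appendix
\section{Mathematical Appendix and Proofs}

\subsection*{Lemma \ref{lem:basic}}

\begin{proof}
Let $C$ be path independent. By IRC, $C(Y)\in M_C(Y)$. Conversely, let $A\in M_C(Y)$. By substitutability, any $x\in C(Y)\setminus A$ would be demanded at $A$. So $C(Y)\subseteq A$, and IRC gives $A=C(A)=C(Y)$.

Let $C$ be hereditary, and let $A\subsetneq A'\subseteq Y$ with $A'$ acceptable. For $x\in A'\setminus A$ the set $A\cup\{x\}$ is acceptable. So $x$ is demanded at $A$, and $A\notin M_C(Y)$.
\end{proof}

\subsection*{Lemma \ref{lem:DA}}

\begin{proof}
By symmetry, assume that individuals can propose and institutions can receive. Fix a plan for each agent.

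\medskip\noindent\textbf{Step 0:} Let $P^0=O^0=R^0=\emptyset$.

\medskip\noindent\textbf{Step $k\ge1$:} Each individual $i$ picks a pair $(X_i\setminus R^{k-1},P^k_i)$ from her plan with $P^{k-1}_i\setminus R^{k-1}\subseteq P^k_i$. Let $P^k=\bigcup_iP^k_i$ and $O^k=R^{k-1}\cup P^k$. Each institution $s$ picks a pair $(O^k_s,A^k_s)$ from its plan with $R^{k-1}_s\subseteq O^k_s\setminus A^k_s$. Let $A^k=\bigcup_sA^k_s$ and $R^k=O^k\setminus A^k$. Stop if $R^k=R^{k-1}$.

\medskip
By induction, the sets $R^k$ and $O^k$ increase with $k$. So individuals' menus shrink, institutions' menus grow, and the plans supply the required pairs. The algorithm stops within $|X|+1$ steps. At the last step, $A^k=O^k\setminus R^{k-1}=P^k$. Call this set $\mu$, and let $Y^i=X_i\setminus R^k$ and $Y^s=O^k_s$. Since $R^k\subseteq O^k$,
\begin{equation}\label{eq:cover}
\mu_a\in M_{C_a}(Y^a)\text{ for all }a,\text{ and each contract lies in }Y^a\text{ for one of its parties }a.
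\end{equation}
Hence each $\mu_a$ is acceptable, and each contract outside $\mu$ has a party who does not demand it.
\end{proof}

\subsection*{Theorem \ref{thm:main}}

The ``if'' part is Lemma~\ref{lem:DA}. For the ``only if'' part, we prove a statement about fixed points of set-valued maps (Lemma~\ref{lem:conflict}) and then translate it into a market (Lemma~\ref{lem:market}).

\paragraph{Part 1. Boxes and networks.}
A \textbf{box} $\Phi$ has finite sets $U$ and $V$ of input and output coordinates, and assigns to each $u\subseteq U$ a possibly empty family $\Phi(u)$ of subsets of $V$. It is \textbf{unnested} if, for each $u$, no member of $\Phi(u)$ properly contains another. An \textbf{identity box} has $U=V$ and $\Phi(u)=\{u\}$.

A set $W$ of pairs $(u,v)$ with $v\in\Phi(u)$ is \textbf{closed} if for every $(u,v)\in W$ and $u'\supseteq u$ there is $v'\supseteq v$ with $(u',v')\in W$. The box is \textbf{ascending} if some closed set contains a pair with $u=\emptyset$. Its \textbf{dual} is
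\[
\Phi^*(u)=\{V\setminus v: v\in\Phi(U\setminus u)\},
\]
and $\Phi$ is \textbf{descending} if $\Phi^*$ is ascending.

A choice function $C$ defines the box $\Phi_C(Y)=\{Y\setminus A:A\in M_C(Y)\}$. By the definitions, $C$ can receive if and only if $\Phi_C$ is ascending, and $C$ can propose if and only if $\Phi_C$ is descending. Put
\[
\B(\D)=\{\Phi_C:C\in\D_S\}\cup\{\Phi_C^*:C\in\D_I\}.
\]
Then (a) says that all boxes in $\B(\D)$ are ascending, and (b) says that all are descending.

A \textbf{network} over a class $\B$ of boxes has finitely many nodes. Node $k$ carries a box $\Phi_k$, which is a member of $\B$ or an identity box. It also carries a \textbf{wiring} $g_k$, which maps each profile $v=(v_l)_l$ of subsets of the nodes' output coordinates to an input for $\Phi_k$. Wirings must be monotone with respect to inclusion. A \textbf{solution} is a profile with $v_k\in\Phi_k(g_k(v))$ for all $k$. The class $\B$ is \textbf{unsafe} if some network over it has no solution. Complementing all inputs and outputs keeps wirings monotone, so $\B$ is unsafe if and only if the class of its duals is.

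The class $\B$ \textbf{simulates} a box $\Theta$ if there are finitely many nodes over $\B$, wirings $g_k(u,v)$ and a read-out $f(u,v)$, all monotone in $(u,v)$, such that for every input $u$ of $\Theta$,
\[
v_k\in\Phi_k(g_k(u,v))\text{ for all }k\quad\Longrightarrow\quad f(u,v)\in\Theta(u).
\]
We do not require such a profile $v$ to exist.

\begin{lem}\label{lem:sub}
If $\B$ simulates $\Theta$ and $\B\cup\{\Theta\}$ is unsafe, then $\B$ is unsafe.
\end{lem}

\begin{proof}
Take a network over $\B\cup\{\Theta\}$ with no solution. Replace each $\Theta$-node by an identity node that receives its input, together with a fresh copy of the simulating nodes. These read $u$ from the identity node. In every original wiring, replace the output of the $\Theta$-node by $f(u,v)$. The new wirings are monotone, and a solution of the new network would yield a solution of the old one.
\end{proof}

\paragraph{Part 2. Arbiters.}
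The \textbf{arbiter} $\Arb$ has $U=V=\{1,2\}$, with $\Arb(\{1,2\})=\{\{1\},\{2\}\}$ and $\Arb(u)=\{u\}$ otherwise. It grants exactly one of the requests it receives, if there are any. Its dual has $\Arb^*(\emptyset)=\{\{1\},\{2\}\}$ and $\Arb^*(u)=\{u\}$ otherwise.

\begin{lem}\label{lem:arb}
If $\Phi$ is not ascending, then $\{\Phi,\Arb\}$ is unsafe. If $\Phi$ is not descending, then $\{\Phi,\Arb^*\}$ is unsafe.
\end{lem}

\begin{proof}
By duality it suffices to prove the first statement. Let $W$ be the union of all closed sets for $\Phi$; it is closed. Call a pair $(u,v)\in2^U\times2^V$ \emph{lost} if there is no $v'\supseteq v$ with $(u,v')\in W$. The pair $(\emptyset,\emptyset)$ is lost, and a lost pair remains lost when $v$ is enlarged.

If $(u,v)$ is lost, then there is $u'\supseteq u$ such that $(u',v)$ is lost and $v\notin\Phi(u')$. Indeed, take a maximal $u'\supseteq u$ with $(u',v)$ lost. If $v\in\Phi(u')$, then by maximality $W\cup\{(u',v)\}$ is closed. So $(u',v)\in W$, which is impossible for a lost pair.

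For a sequence $\tau$ of distinct elements of $V$, let $[\tau]$ be its set of elements. Applying the last paragraph by induction on the length of $\tau$, we choose inputs $u(\tau)$ such that $(u(\tau),[\tau])$ is lost and
\begin{equation}\label{eq:strategy}
[\tau]\notin\Phi(u(\tau)),\qquad u(\tau)\subseteq u(\tau')\text{ whenever $\tau$ is a prefix of }\tau'.
\end{equation}

We use arbiters to put the output of $\Phi$ in some order. Let $V=\{1,\dots,n\}$. The network has one $\Phi$-node, with output $v$. It also has one arbiter for each two-element set $\{j,k\}\subseteq V$, with coordinates $j,k$ and input $v\cap\{j,k\}$. Encode the arbiters' outputs by the set $D$ of arcs $(j,k)$ such that the arbiter of $\{j,k\}$ grants $j$. In any solution, $(v,D)$ is a \emph{record}: every arc of $D$ starts in $v$, and $D$ contains exactly one orientation of each pair that meets $v$.

For a record, let $\tau(v,D)$ list the elements of $v$ by decreasing out-degree in $D$, breaking ties by index. Suppose that $(v,D)$ and $(v',D')$ are records with $v\subseteq v'$ and $D\subseteq D'$. Then $D$ and $D'$ agree on all pairs that meet $v$. So each element of $v$ has the same out-degree in both, and it is at least $n-|v|$. An element of $v'\setminus v$ has no arc into $v$, so its out-degree in $D'$ is at most $n-|v|-1$. Therefore $\tau(v,D)$ is a prefix of $\tau(v',D')$.

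Give the $\Phi$-node the monotone wiring
\[
g(v,D)=\bigcup\big\{u(\tau(v_0,D_0)):(v_0,D_0)\text{ is a record},\ v_0\subseteq v,\ D_0\subseteq D\big\}.
\]
On a record, $g(v,D)=u(\tau(v,D))$ by the prefix property and \eqref{eq:strategy}. Since $[\tau(v,D)]=v$, we get $v\notin\Phi(g(v,D))$. So there is no solution.
\end{proof}

\paragraph{Part 3. Hat guessing.}
The next lemma is due to \citet{BHKL}. We include its short proof.

\begin{lem}\label{lem:hats}
Let $Q$ be a non-empty finite set of colors. There are two finite groups of players $P_1,P_2$, and for each player a rule for guessing her own color from the colors of the other group, such that under every coloring some player guesses correctly.
\end{lem}

\begin{proof}
Let $P_1=\{1,\dots,|Q|\}$, and let $P_2$ be the set of all functions $h:Q^{P_1}\to Q$. On seeing the coloring $\kappa_1$ of $P_1$, player $h$ guesses $h(\kappa_1)$. Given the coloring $\kappa_2$ of $P_2$, list in a fixed order the colorings $\kappa^1,\dots,\kappa^\ell$ of $P_1$ under which all of $P_2$ would be wrong. Then $\ell<|Q|$. Otherwise some $h$ would map the list onto $Q$, and so would map one of its entries to $\kappa_2(h)$. Let each player $p\le\ell$ of $P_1$ guess $\kappa^p(p)$, and let the others guess arbitrarily. If all of $P_2$ are wrong, then $\kappa_1=\kappa^p$ for some $p$, and player $p$ is right.
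\end{proof}

The \textbf{hat box} $H_Q$ has $U=V=Q$. The members of $H_Q(\emptyset)$ are the singletons. The members of $H_Q(\{\chi\})$ are the sets that do not contain $\chi$. For $|u|\ge2$, every subset of $Q$ belongs to $H_Q(u)$.

\begin{lem}\label{lem:hatbox}
For every non-empty finite $Q$, the class $\{H_Q\}$ simulates $\Arb^*$.
\end{lem}

\begin{proof}
Use one $H_Q$-node for each player of Lemma~\ref{lem:hats}. Say that a coloring $\kappa$ of a set of players is \emph{displayed} if $\kappa(p)\in v_p$ for each of these players. Let $u\subseteq\{1,2\}$ be the external input. If $3-j\notin u$, each player in $P_j$ receives input $\emptyset$. If $3-j\in u$, she receives the set of her guesses over all displayed colorings of $P_{3-j}$. The read-out contains
\begin{itemize}
\item $1$, if $1\in u$ or some displayed coloring of all players makes everyone in $P_2$ wrong;
\item $2$, if $2\in u$ or some displayed coloring of all players makes someone in $P_2$ right.
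\end{itemize}
These maps are monotone. Consider a profile in which each node's output is allowed by its box.

If $u=\emptyset$, all outputs are singletons. Exactly one coloring is displayed, so the read-out is $\{1\}$ or $\{2\}$.

If $u=\{1\}$, exactly one coloring of $P_1$ is displayed. Each player in $P_2$ receives her guess for that coloring, and her output omits it. So all of $P_2$ are wrong under every displayed coloring, and the read-out is $\{1\}$.

If $u=\{2\}$, then in the same way all of $P_1$ are wrong under every displayed coloring. By Lemma~\ref{lem:hats}, someone in $P_2$ is right under each of them, and the read-out is $\{2\}$.

If $u=\{1,2\}$, the read-out is $\{1,2\}$.
\end{proof}

\paragraph{Part 4. The induction.}

\begin{lem}\label{lem:conflict}
Suppose that $\Phi$ is not descending, $\Psi$ is not ascending, and at least one of them is unnested. Then $\{\Phi,\Psi\}$ is unsafe.
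\end{lem}

\begin{proof}
By duality we may assume that $\Psi$ is unnested. Fix $\Phi$, and use induction on the size of the set $U$ of input coordinates of $\Psi$.

If $\Psi(\emptyset)$ is empty, a single $\Psi$-node with constant input $\emptyset$ has no solution. This covers $U=\emptyset$, because $\Psi$ is not ascending. So let $\Psi(\emptyset)=\{w_1,\dots,w_q\}$ with $q\ge1$ and the $w_c$ distinct.

For $c\le q$ and non-empty $d\subseteq U$, define a box with input coordinates $U\setminus d$ by
\[
\Psi_{c,d}(z)=\{v\in\Psi(d\cup z):v\supseteq w_c\}.
\]
For each $c$, some $\Psi_{c,d}$ is not ascending. Otherwise, for each $d\neq\emptyset$ take a closed set $W_d$ showing that $\Psi_{c,d}$ is ascending. Then
\[
\{(\emptyset,w_c)\}\cup\{(d\cup z,v):d\ne\emptyset,\ (z,v)\in W_d\}
\]
is closed for $\Psi$, a contradiction. Fix $d_c$ such that $\Psi_c=\Psi_{c,d_c}$ is not ascending. This box is unnested and has fewer input coordinates than $\Psi$. By induction, some network $\N_c$ over $\{\Phi,\Psi_c\}$ has no solution.

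Choose $n\ge1$ such that each $\N_c$ has at most $n$ $\Psi_c$-nodes, and let $Q=\{1,\dots,q\}^{qn}$. We claim that $\{\Phi,\Psi\}$ simulates $H_Q$.

Take $qn$ \emph{main nodes} carrying $\Psi$. For each $\chi\in Q$, embed one of the networks $\N_c$ as follows. Choose a value $c=c(\chi)$ that occurs at least $n$ times in $\chi$. Identify the $\Psi_c$-nodes of $\N_c$ with distinct main nodes $k$ that have $\chi_k=c$, and let $K(\chi)$ be the set of main nodes used. Add fresh copies of the other nodes of $\N_c$, wired as in $\N_c$ under this identification. For $k\in K(\chi)$, let $g^\chi_k(v)\subseteq U\setminus d_c$ be the input that $\N_c$ prescribes for the node identified with $k$.

Given the external input $u\subseteq Q$, main node $k$ receives
\[
g_k(u,v)=\bigcup_{\chi\in u\,:\,k\in K(\chi)}\big(d_{c(\chi)}\cup g^\chi_k(v)\big).
\]
The read-out is $f(u,v)=\{\chi\in Q:v_k\supseteq w_{\chi_k}\text{ for every main node }k\}$. These maps are monotone. Consider a profile in which each node's output is allowed by its box.

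If $u=\emptyset$, each main node outputs one of $w_1,\dots,w_q$. None of these sets contains another, so $f(u,v)$ is a singleton.

Let $u=\{\chi\}$ and $c=c(\chi)$, and suppose that $\chi\in f(u,v)$. Each $k\in K(\chi)$ then has $v_k\in\Psi(d_c\cup g^\chi_k(v))$ and $v_k\supseteq w_c$. That is, $v_k\in\Psi_c(g^\chi_k(v))$. Together with the outputs of the nodes added for $\chi$, this gives a solution of $\N_c$, a contradiction. So $\chi\notin f(u,v)$.

There is nothing to check for $|u|\ge2$, so the claim holds.

By Lemma~\ref{lem:arb}, $\{\Phi,\Arb^*\}$ is unsafe. By Lemmas~\ref{lem:hatbox} and~\ref{lem:sub}, $\{\Phi,H_Q\}$ is unsafe. By the claim and Lemma~\ref{lem:sub}, $\{\Phi,\Psi\}$ is unsafe.
\end{proof}

\paragraph{Part 5. From networks to markets.}

\begin{lem}\label{lem:market}
If $\D$ is rich and $\B(\D)$ is unsafe, then there is a market in $\D$ with no stable matching in which any two agents share at most one contract.
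\end{lem}

\begin{proof}
Given a network over $\B(\D)$, we build a market in which every stable matching $\mu$ yields a solution.

\emph{Messengers.} A messenger is an individual with a preference rule on at most three contracts, all acceptable and all with different institutions. One of her contracts is \emph{live} if she holds no contract that she ranks above it. Her first contract is always live. Each later one is live exactly when the preceding one is live and not in $\mu$. Her live contracts are those she holds or demands. So if all partners of an institution $s$ are messengers and $L^s$ is its set of live contracts, stability implies
\begin{equation}\label{eq:live}
\mu_s\in M_{C_s}(L^s).
\end{equation}

\emph{Gates.} A gate is an institution whose contracts are \emph{inputs} and \emph{tokens}. Each input is the last contract of a messenger, and is on if it is live. Each token is the first contract of a messenger, and is on if it is not in $\mu$. By \eqref{eq:live} and Lemma~\ref{lem:basic}, richness provides the following gates.
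\begin{itemize}
\item A priority rule that ranks two inputs above one token, all acceptable, computes OR if its capacity is one and AND if its capacity is two.
\item The splitter copies its input $x$ to its tokens $t$ and $t'$.
\item A priority rule with one token and no input gives the constant off if it accepts the token, and the constant on otherwise.
\end{itemize}
To connect a token to an input, make them the first and second contracts of one messenger. An unused token is the only contract of its messenger.

Every monotone Boolean map is computed by an acyclic circuit of these gates. Build one for the wiring $v\mapsto(g_k(v))_k$. It has an \emph{entry} input for each output coordinate of each node, and an \emph{exit} token for each input coordinate of each node. By inserting splitters, we may assume that all entries and exits belong to different gates. Let $v_k$ be the set of entries of node $k$ that are on, and $u_k$ the set of its exits that are on. Then $u_k=g_k(v)$. It remains to connect the exits of each node to its entries so that $v_k\in\Phi_k(u_k)$.

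\emph{An identity node.} Connect each exit to the corresponding entry. Then $v_k=u_k$.

\emph{A node $\Phi_C$, where $C\in\D_S$ is defined on $E$.} Add an institution $s$ with choice function $C$. For each $x\in E$, add a messenger who ranks the exit for $x$ first, the contract $x$ with $s$ second, and the entry for $x$ third. Then $L^s=u_k$ and $v_k=u_k\setminus\mu_s$. By \eqref{eq:live}, $v_k\in\Phi_C(u_k)$.

\emph{A node $\Phi_C^*$, where $C\in\D_I$ is defined on $E$.} Add an individual $i$ with choice function $C$. Her contract $x\in E$ is with a new institution $s_x$ of capacity one, which ranks three acceptable contracts in the order $m_x,x,t_x$. One messenger ranks the exit for $x$ first and $m_x$ second. Another ranks $t_x$ first and the entry for $x$ second.

If $x\in u_k$, then $m_x$ is live, so by stability $s_x$ holds $m_x$, and $x,t_x\notin\mu$. If $x\notin u_k$, then $m_x\notin\mu$, and there are two cases. Either $x\in\mu$ and $t_x\notin\mu$; or $x\notin\mu$, in which case $s_x$ holds $t_x$ and demands $x$, so that $i$ does not demand $x$. Hence $\mu_i\in M_C(E\setminus u_k)$ and $v_k=u_k\cup\mu_i$. The complement of $v_k$ is $(E\setminus u_k)\setminus\mu_i\in\Phi_C(E\setminus u_k)$, so $v_k\in\Phi^*_C(u_k)$.

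The market is in $\D$, and no two agents share more than one contract. If the network has no solution, the market has no stable matching.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
If (a) and (b) both fail, then $\B(\D)$ contains a box that is not ascending and a box, possibly the same one, that is not descending. Both are unnested by Lemma~\ref{lem:basic}. Apply Lemmas~\ref{lem:conflict} and~\ref{lem:market}.
\end{proof}

\subsection*{Corollary \ref{cor:max}}

\begin{proof}
Both domains guarantee stability by Lemma~\ref{lem:DA}, and are rich by Proposition~\ref{prop:known}. The boxes of $(\mathcal P,\mathcal R)$ include $\Phi_{C^+}$, which is unnested and not descending. Any choice function added on either side contributes a box that is not ascending. Lemma~\ref{lem:conflict} needs only one of the two boxes to be unnested, so by Lemma~\ref{lem:market} the enlarged domain does not guarantee stability. For $(\mathcal R,\mathcal P)$, use $\Phi_{C^-}$, which is unnested and not ascending. The last statement follows from Theorem~\ref{thm:main}, since by Example~\ref{ex:committees} neither hereditary part contains the other.
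\end{proof}

\subsection*{Proposition \ref{prop:unit}}

\begin{proof}
Assume (1). Extend the relation ``chosen over'' to a linear order on the acceptable contracts. Let $A(Y)$ consist of the best acceptable contract in $Y$, and be empty if there is none. If $A(Y)=\emptyset$, nothing in $Y$ is demanded at it. If $A(Y)=\{x\}$, any $y\in Y$ demanded at it is chosen over $x$. Such a $y$ would be acceptable and ranked above $x$, which is impossible. So $A(Y)\in M_C(Y)$, and the pairs $(Y,A(Y))$ form both a proposing and a receiving plan. This gives (2) and (3).

A plan of either kind contains a pair for every menu, so (2) and (3) each imply (4).

If (1) fails, let $Y$ be a cycle of acceptable contracts, or let $Y$ consist of an acceptable contract and an unacceptable one chosen over it. At each acceptable subset of $Y$, some other contract of $Y$ is demanded. So (4) fails.
\end{proof}

\subsection*{Proposition \ref{prop:known}}

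\begin{proof}
If $C$ is path independent, the pairs $(Y,C(Y))$ form both kinds of plan, by Lemma~\ref{lem:basic} and substitutability. If $C$ is pseudo-substitutable, then $M_{C'}(Y)\subseteq M_C(Y)$ for all $Y$, so plans for $C'$ are plans for $C$.

Let $C$ be substitutable and satisfy individually rational persistence. A contract $x$ is demanded at an acceptable set $A$ exactly when $A\cup\{x\}$ is acceptable. Since $C$ is hereditary, $M_C(Y)$ consists of the inclusion-maximal acceptable subsets of $Y$. Given $A\in M_C(Y)$ and any menu $Y'$, extend $A\cap Y'$ to some $A'\in M_C(Y')$. For $Y'\subseteq Y$, this is the continuation that a proposing plan requires. For $Y'\supseteq Y$, the set $A'\cap Y$ is acceptable and contains $A$, so it equals $A$. This is the continuation that a receiving plan requires.
\end{proof}

\subsection*{Theorem \ref{thm:group}}

\begin{proof}
\textbf{The ``if'' part.} By Proposition~\ref{prop:unit}, individuals can both propose and receive. Run the algorithm of Lemma~\ref{lem:DA} with the institutions' group-proof plans. The outcome satisfies \eqref{eq:cover}, and $\mu_s\in M^g_{C_s}(Y^s)$ for every $s$. Suppose that a set $Z$ blocks $\mu$. By unit demand, each individual has at most one contract in $Z$, and she demands it. That contract is therefore outside her final menu, and so inside its institution's final menu. Thus some $s$ has $\emptyset\ne Z_s\subseteq Y^s\setminus\mu_s$ and $Z_s\subseteq C_s(\mu_s\cup Z_s)$, a contradiction.

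\medskip\noindent\textbf{The ``only if'' part.} For $C\in\D_S$, let $\Phi^g_C(Y)=\{Y\setminus A:A\in M^g_C(Y)\}$. This box is always unnested: if $A\subsetneq A'\subseteq Y$ and $A'$ is acceptable, then $Z=A'\setminus A$ shows that $A\notin M^g_C(Y)$.

Consider a group stable matching in the market built in Lemma~\ref{lem:market}. It is stable, and it satisfies \eqref{eq:live} with $M^g$ in place of $M$. Indeed, the contracts in any $Z\subseteq L^s\setminus\mu_s$ belong to different messengers, each of whom demands hers, so a non-empty $Z\subseteq C_s(\mu_s\cup Z)$ would block. The proof of that lemma therefore gives a market in $\D$ with no group stable matching whenever
\[
\{\Phi^g_C:C\in\D_S\}\cup\{\Phi^*_C:C\in\D_I\}
\]
is unsafe. If condition 1 fails, then by Proposition~\ref{prop:unit} some $\Phi_C^*$ has an empty value, and one node with a constant input has no solution. If condition 2 fails, then some $\Phi^g_C$ is not ascending and some $\Phi^g_{C'}$ is not descending, and Lemma~\ref{lem:conflict} applies.
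\end{proof}

\subsection*{Proposition \ref{prop:heredity}}

\begin{proof}
Since $G$ cannot propose, (a) and (b) fail. Fix a market in the domain, and let $0<\varepsilon<1/|I\cup S|$. For a vector $p$, write $[p>\theta]=\{x:p_x>\theta\}$.

We first construct, for each $C\in\mathcal C$ on a set $E$, a continuous map $\rho:[0,1]^E\to[0,1]^E$ with the following property. For every $p$, and for all $\theta\in(0,1)$ outside a set of measure at most $\varepsilon$,
\begin{equation}\label{eq:round}
[\rho(p)>\theta]\in\Phi_C([p>\theta]).
\end{equation}

If $C$ is path independent, let $\rho_x(p)$ be the maximum of $\min_{z\in Y}p_z$ over menus $Y$ with $x\in Y\setminus C(Y)$, or $0$ if there is no such menu. Since $Y\setminus C(Y)$ increases with $Y$, \eqref{eq:round} holds for every $\theta$.

For $G$, let $\alpha=\min_{x\in T}p_x$, $\beta=\min_{x\in T'}p_x$ and $\lambda(t)=\min\{1,\max\{0,t/\varepsilon\}\}$. Put
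\[
\rho_x(p)=\begin{cases}\min\{p_x,\alpha,\lambda(\alpha-\beta)\}&\text{if }x\in T',\\ \min\{p_x,\beta,\lambda(\beta-\alpha)\}&\text{if }x\in T.\end{cases}
\]
By symmetry assume $\alpha\ge\beta$, so that $\rho(p)$ vanishes on $T$. Let $Y=[p>\theta]$ and $R=[\rho(p)>\theta]$. Then \eqref{eq:round} holds in each of these cases:
\begin{itemize}
\item If $\theta\ge\alpha$, then $Y$ contains no team, so $|Y|\le2$, and $R=\emptyset$.
\item If $\theta<\alpha$ and $\theta<\lambda(\alpha-\beta)$, then $T\subseteq Y$ and $R=Y\setminus T$.
\item If $\lambda(\alpha-\beta)\le\theta<\beta$, then $Y=E$ and $R=\emptyset$.
\end{itemize}
In the remaining case, $\beta\le\theta<\alpha$ and $\lambda(\alpha-\beta)<1$. So $\theta$ lies in an interval of length less than $\varepsilon$.

Combine the institutions' maps into $\rho^S:[0,1]^X\to[0,1]^X$, and the individuals' maps into $\rho^I$. By Brouwer's theorem there is $p\in[0,1]^X$ with $p=\mathbf 1-\rho^I(\mathbf 1-r)$, where $r=\rho^S(p)$. By the choice of $\varepsilon$, there is $\theta\in(0,1)$, different from all coordinates of $p$ and $r$, such that \eqref{eq:round} holds at $(p,\theta)$ for every institution and at $(\mathbf 1-r,1-\theta)$ for every individual.

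Let $O=[p>\theta]$, $R=[r>\theta]$ and $\mu=O\setminus R$. For institutions, \eqref{eq:round} gives $R\subseteq O$ and $\mu_s\in M_{C_s}(O_s)$. For individuals, it gives $X_i\setminus O\in\Phi_{C_i}(X_i\setminus R)$, that is, $\mu_i\in M_{C_i}(X_i\setminus R)$. So \eqref{eq:cover} holds with these menus, and $\mu$ is stable.
\end{proof}

\subsection*{Proposition \ref{prop:rich}}

\begin{proof}
Since $F$ can neither propose nor receive, (a) and (b) fail. Fix a market in the domain. Split each institution with a priority rule into unit seats in the usual way: each contract is copied for each seat, and its individual ranks the copies consecutively. Split each $F$-institution into four seats, one accepting each $z_m$ and one accepting $x$ and $y$. A \emph{tie-break} $\sigma$ specifies, for each $F$-institution, whether its fourth seat ranks $x$ or $y$ first. For each $\sigma$, fix a stable matching $\mu^\sigma$ of the resulting one-to-one market, which exists by Lemma~\ref{lem:DA}.

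Let $n_s$ be the number of $z$-seats of an $F$-institution $s$ that are filled in $\mu^\sigma$. Give $s$ the score $3-n_s$ if $x$ is ranked first, and $n_s$ if $y$ is. While holding $x$, $F$ demands $y$ only if $n_s=3$. While holding $y$, it demands $x$ only if $n_s=0$. So if its score is positive, $s$ demands only contracts that its seats demand. If all scores are positive, $\mu^\sigma$ therefore gives a stable matching of the original market.

Choose $\sigma$ to maximize the sum of the scores. Suppose that some $s$ has score zero, and let $\sigma'$ reverse the ranking at $s$. The symmetric difference of $\mu^\sigma$ and $\mu^{\sigma'}$ is a disjoint union of alternating paths and cycles.

Each path contains the fourth seat of $s$. To see this, suppose that a path $e_1,\dots,e_\ell$ avoids it, so that all vertices of the path have the same rankings in both markets. The first vertex is unmatched in the matching that omits $e_1$. Stability of that matching forces the second vertex to prefer $e_2$ to $e_1$. Stability of the other matching then forces the third vertex to prefer $e_3$ to $e_2$, and so on. The last vertex has no further edge, so $e_\ell$ blocks the matching that omits it, a contradiction.

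Hence there is at most one path, and at most two seats are filled in one matching but not in the other. With the numbers of filled seats held fixed, the reversal raises the score of $s$ by three. The changes in filled seats lower the sum by at most two. So $\sigma'$ has a larger sum than $\sigma$, a contradiction.
\end{proof}

\end{document}
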